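# The De Rham Algebraic Structure in Terms of Nonlinear Monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The character varieties of the fibers of a family of compact Riemann surfaces form a flat analytic bundle, which the Riemann–Hilbert correspondence identifies with the relative moduli space of connections. A single fiber does not remember the algebraic structure of this moduli space. We show that the total space does. Suppose that the structure group is semisimple, the family is not isotrivial, and the base is projective or has a boundary of codimension at least two, as does $M_g$ for $g\ge3$. Then every meromorphic function on the bundle is a rational function of the connection. Hence the bundle has exactly one algebraic structure, and every holomorphic map of character varieties that commutes with the monodromy comes from an algebraic transformation of connections.

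## 1. Introduction

The moduli space of holomorphic connections on a compact Riemann surface and the character variety of its fundamental group are one complex space with two algebraic structures, called de Rham and Betti. This goes back to Serre in rank one and to Simpson [S1, S2] in general. The behavior of these spaces in families has been studied by Simpson [S3], Katzarkov, Pantev and Simpson [KPS], Lam and Litt [LL] and others; see the survey [Lt]. A basic point appears to have been left open, namely whether the de Rham structure can be recovered from the monodromy of the family.

For linear equations the answer is classical. By Serre [Se] and Deligne [D], a flat vector bundle has a unique algebraic structure with regular singularities, and flat linear maps are algebraic. For nonabelian cohomology, Simpson [S2, S3] supplied the existence half of this statement by constructing an algebraic Gauss–Manin connection, whose solutions are the isomonodromic deformations. The uniqueness half meets a new difficulty. The fibers are Stein and carry many transcendental functions, so compactness of the base does not make the GAGA principle applicable. For a constant family uniqueness is false. We have not seen the question formulated as a conjecture, and we know of no earlier answer for a nonconstant family and a semisimple group.

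We prove that uniqueness holds as soon as the curve moves, provided the base has a compactification with small boundary. No growth condition is needed along the fibers, and even the flat structure may be forgotten: the complex space alone determines its rational functions.

Our method is pseudoconcavity, which Andreotti and Grauert [AG] used for Siegel modular functions and Andreotti [A] developed in general, building on Siegel [Si]. The concavity of tubes in a positive vector bundle is also classical; see Griffiths [Gr]. What we add is that the moduli space of connections inherits this concavity from the Hitchin base, although it admits no Hitchin map.

The comparison of analytic and algebraic objects also arises in the dynamics of the monodromy. In [KPS, §2.1] the absence of meromorphic first integrals and the absence of rational ones are treated as separate properties. In our setting they coincide. Subvarieties invariant under the monodromy are expected to have an algebro-geometric explanation; see [Lt, §6] and [IS]. We show that, over a projective base, those of small codimension are algebraic in the de Rham structure.

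## 2. Outline of the Main Result

Varieties are reduced, separated and defined over $\mathbb C$. Let $S$ be a smooth connected quasi-projective variety, and let $f:X\to S$ be a smooth projective family of connected curves of genus $g\ge2$. The family is *isotrivial* if the moduli map $S\to M_g$ is constant. Let $G$ be a connected complex semisimple group, $G\neq 1$, and put
$$d=(g-1)\dim G .$$

Fix $o\in S$. The irreducible components of the character variety $\mathrm{Hom}(\pi_1(X_o),G)/\!/G$ have dimension $2d$ and are indexed by the topological types in $\pi_1(G)$ (Li [Li]). Each is therefore preserved by $\pi_1(S,o)$. Fix one of them, $\mathcal R$.

Simpson [S2, §§6–9] constructed the quasi-projective moduli space $M_{DR}(X/S,G)$ of $G$-bundles with connection on the fibers of $f$. It is compatible with base change. By the relative Riemann–Hilbert correspondence it has an irreducible component $\mathcal M$ with
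$$\mathcal M^{an}\;\cong\;(\widetilde S\times\mathcal R^{an})/\pi_1(S,o),\tag{2.1}$$
where $\widetilde S$ is the universal cover. The right side is built only from the complex manifold $S$ and the topological monodromy of $f$.

**Problem 2.1.** Which meromorphic functions on the right side of (2.1) are rational on $\mathcal M$?

We say that $S$ has *small boundary* if it is open in a normal projective variety $\overline S$ with $\operatorname{codim}(\overline S\setminus S)\ge2$. This includes projective $S$.

**Theorem 2.2 (Main Theorem).** *Assume that $S$ has small boundary. If $f$ is not isotrivial, then*

1. *every meromorphic function on $\mathcal M^{an}$ is rational;*
2. *every holomorphic map from $\mathcal M^{an}$ to an algebraic variety is a morphism.*

*If $f$ is isotrivial, both assertions fail.*

The theorem applies to every Kodaira fibration. It also applies to $S=\mathcal T_g/\Gamma$, where $\mathcal T_g$ is Teichmüller space, $g\ge3$, and $\Gamma$ is a torsion-free subgroup of finite index in the mapping class group. Indeed, the boundary of the Satake compactification of $M_g$ has codimension two, and one takes for $\overline S$ its normalization in $\mathbb C(S)$. Thus *every $\Gamma$-invariant meromorphic function on $\mathcal T_g\times\mathcal R$ is a rational function of the curve and the connection.*

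We shall deduce Theorem 2.2 from the following analogue of Chow's theorem.

**Theorem 2.3.** *Assume that $S$ is projective and that the moduli map is finite. Let $Z\subset\mathcal M^{an}$ be an irreducible closed analytic subset with $\dim Z>2d$. Then $Z$ is algebraic, and every meromorphic function on $Z$ is rational.*

In particular, let $Y\subset\mathcal R$ be an irreducible closed analytic subset that is invariant under the monodromy and has codimension less than $\dim S$. Then $Y$ is algebraic in the de Rham structure of every fiber.

In §3 we recall the compactification of $\mathcal M$ by Higgs bundles. In §4 we use positivity of the Hitchin base to define the size of a connection. The key observation, Lemma 5.1, is that every sufficiently large connection lies in a local analytic family whose boundary consists of smaller connections. Theorem 2.3 follows in §5 and Theorem 2.2 in §6, subject to a technical lemma that is proved in §7. In §8 we apply the result to Bäcklund transformations and show that the hypothesis on $S$ cannot be dropped.

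## 3. Moduli of $\lambda$-Connections

A $\lambda$-connection is an operator that satisfies the Leibniz rule with the exterior derivative multiplied by the scalar $\lambda$. It is a connection for $\lambda=1$ and a Higgs field for $\lambda=0$.

Let $d_1,\dots,d_l$ be the degrees of the basic invariant polynomials of the Lie algebra of $G$. Since $G$ is semisimple, all $d_i\ge2$. With $\omega=\omega_{X/S}$, put
$$B_i=f_*\omega^{\otimes d_i},\qquad B=B_1\oplus\dots\oplus B_l .$$
The rank of $B$ is $\sum_i(2d_i-1)(g-1)=d$. We use the following known facts.

**Proposition 3.1.** *There is a quasi-projective variety $\mathcal H$ over $S$, with a regular function $\lambda$ and a fiberwise $\mathbb C^*$-action satisfying $\lambda(c\cdot x)=c\lambda(x)$, which has the following properties.*

- **(H1)** *The subvariety $\{\lambda=1\}$ is $M_{DR}(X/S,G)$, and $\{\lambda=0\}$ is the relative moduli space of semistable $G$-Higgs bundles.*
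- **(H2)** *The Hitchin map $h=(h_i):\{\lambda=0\}\to B$ is proper, and $h_i(c\cdot x)=c^{d_i}h_i(x)$.*
- **(H3)** *Every fiber of $h$ has dimension at most $d$.*
- **(H4)** *The open set $\mathcal H^\circ=\mathcal H\setminus\{\lambda=0,\ h=0\}$ has a geometric quotient $\mathcal Q=\mathcal H^\circ/\mathbb C^*$ that is proper over $S$. For some $e>0$, the variety $\mathcal Q$ is covered by affine open sets whose preimages are affine and carry nowhere vanishing homogeneous functions of degree $e$.*

The space $\mathcal H$ is the moduli space of semistable $\lambda$-connections [S3, §4]. For (H2) see Faltings [Fa] and Simpson [S2].

For (H3), recall that for a reductive group $L$ the fibers of the Hitchin map on the stack of $L$-Higgs bundles have dimension $(g-1)\dim L$. This comes from [Fa, Gi] and is stated in this form in [Fr, §2.1]. A polystable $G$-Higgs bundle is induced from a stable one for a Levi subgroup $L$, whose automorphism group has the dimension of the center $Z(L)$. A point of $B$ has finitely many lifts to the Hitchin base of $L$. So these bundles contribute dimension at most
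$$(g-1)\dim L+\dim Z(L)\le d,$$
because $\dim G-\dim L\ge 2\dim Z(L)$.

Property (H4) is Simpson's compactification [S3, §§10–11]. Its inputs are properness of the fixed locus, which follows from (H2), and the existence of $\lim_{c\to0}c\cdot x$, which follows from semistable reduction. For the latter with arbitrary $G$, see also [FZ]. The quotient is constructed by invariant theory from a set of stable points, which gives the last sentence of (H4). A detailed account of the construction over a base is in de Cataldo [dC].

## 4. Positivity of the Hitchin Base

In this section and the next, $S$ is projective and the moduli map is finite.

**Lemma 4.1.** *The bundles $B_i$ have Hermitian metrics with the following property. Around each point of $S$ there are coordinates $t$ centered at the point, and holomorphic frames of the $B_i$, such that every nonzero vector $b$ with constant components satisfies*
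$$\|b\|_t<\|b\|_0\qquad(0<|t|\le\varepsilon_0),\tag{4.1}$$
*where $\varepsilon_0>0$ does not depend on $b$.*

*Proof.* We first note that $\omega$ is ample on $X$; for a curve $S$ this is due to Arakelov [Ar]. By Wolpert [W], the hyperbolic metrics of the fibers give the relative canonical bundle of the universal curve over $\mathcal T_g$ strictly positive curvature. The local classifying maps from $X$ to this universal curve have discrete fibers. They are therefore immersions at a general point of each irreducible subvariety $Y\subset X$. Hence $c_1(\omega)^{\dim Y}\cdot Y>0$, and the Nakai–Moishezon criterion applies.

Berndtsson [B, Theorem 1.2] proved that if $L$ is a positive line bundle on the Kähler total space of a smooth proper fibration, then $f_*(\omega\otimes L)$ is Nakano positive. We take $L=\omega^{\otimes(d_i-1)}$, which is ample because $d_i\ge2$. This gives a Griffiths positive metric on $B_i$. In a normal holomorphic frame,
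$$\|b\|_t^2=\|b\|_0^2-\Theta(t,\bar t,b,\bar b)+O(|t|^3)\|b\|_0^2,$$
where the curvature term satisfies $\Theta(t,\bar t,b,\bar b)\ge\delta|t|^2\|b\|_0^2$ for some $\delta>0$. This yields (4.1). $\square$

**Lemma 4.2.** *There is a continuous function $N:\mathcal H^\circ\to(0,\infty)$ such that $N(c\cdot x)=|c|N(x)$, the set $\{N=1\}$ is compact, and*
$$N(x)=\max_i\|h_i(x)\|^{1/d_i}\qquad\text{when }\lambda(x)=0.\tag{4.2}$$

*Proof.* By (H4) the space $\mathcal Q^{an}$ is compact and Hausdorff. Take a finite cover as in (H4), with homogeneous functions $u_j$, and a subordinate partition of unity $\chi_j$. Then $N_1=\sum\chi_j|u_j|^{1/e}$ is positive, continuous and homogeneous of degree one.

The ratio of the right side of (4.2) to $N_1$ is a positive continuous function on the closed subset $\{\lambda=0\}$ of $\mathcal Q^{an}$. Extend it to a positive continuous function on $\mathcal Q^{an}$, and let $N$ be the product of this extension with $N_1$.

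The subvariety $\{u_j=1\}$ is finite over the $j$-th chart of $\mathcal Q$. So some compact subset of $\mathcal H^\circ$ meets every orbit. Rescaling this subset to $N=1$ and applying the unit circle gives all of $\{N=1\}$, which is therefore compact. $\square$

We define the *size* of a connection by
$$\sigma=N|_{\mathcal M},\qquad \mathcal M\subset\{\lambda=1\}.$$
Each set $\{\sigma\le R\}$ is compact. Indeed, it is a closed subset of the image of the compact set $\{N=1,\ |\lambda|\ge1/R\}$ under $x\mapsto\lambda(x)^{-1}\cdot x$.

## 5. Concavity at Infinity

Let $Z$ be a reduced complex space, and let $\sigma$ be a positive continuous function on $Z$ with compact sublevel sets. We call $(Z,\sigma)$ *concave* if there are $R>0$ and $\theta\in(0,1)$ with the following property. Each $m\in Z$ with $\sigma(m)\ge R$ has open neighborhoods $O\subset V$, with $V$ Stein, and a compact set $T\subset V$, such that
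$$\max_T\sigma\le\theta\,\sigma(m),\qquad \sup_O|u|\le\max_T|u|\quad\text{for all }u\in\mathcal O(V).\tag{5.1}$$

**Lemma 5.1 (Key Lemma).** *If $Z\subset\mathcal M^{an}$ is an irreducible closed analytic subset with $\dim Z>2d$, then $(Z,\sigma|_Z)$ is concave.*

*Proof.* We construct the three sets near a Higgs bundle, and then move them to $\lambda=1$ by the $\mathbb C^*$-action.

Let $x\in\mathcal H^\circ$ satisfy $\lambda(x)=0$ and $N(x)=1$. Choose coordinates $t$ and frames as in Lemma 4.1 at the image of $x$ in $S$. In these frames $h$ has $d$ components, which are holomorphic functions on $\{\lambda=0\}$. Extend them in any way to holomorphic functions $b=(b^1,\dots,b^d)$ on a neighborhood of $x$ in $\mathcal H^\circ$.

Near $x$, the set $\{t=0,\ \lambda=0,\ b=b(x)\}$ is a fiber of $h$. By (H3) there are $d$ further holomorphic functions $y=(y^1,\dots,y^d)$, vanishing at $x$, such that $x$ is isolated in its fiber under
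$$\Psi=(t;\lambda,b,y).$$
Hence $x$ has a neighborhood $V_x$ on which
$$\Psi:V_x\longrightarrow\{|t|<2\varepsilon\}\times P$$
is a finite holomorphic map. Here $0<\varepsilon\le\varepsilon_0$, and $P\subset\mathbb C^{1+2d}$ is a polydisc centered at $p=(0,b(x),0)$. Being finite over a Stein space, $V_x$ is Stein.

On the compact set $\Psi^{-1}(\{|t|=\varepsilon\}\times\{p\})$ we have $\lambda=0$, and the components of $h$ equal $b(x)$. So $N<1$ there, by (4.1) and (4.2). Since $\Psi$ is proper, there are $\theta_x\in(0,1)$ and a concentric polydisc $P'\Subset P$ such that
$$N\le\theta_x\quad\text{on the compact set}\quad T_x=\Psi^{-1}\bigl(\{|t|=\varepsilon\}\times\overline{P'}\bigr).\tag{5.2}$$
Put $O_x=\Psi^{-1}(\{|t|<\varepsilon\}\times P')$.

Finitely many of the sets $O_x$ cover $\{N=1,\ \lambda=0\}$. As $\{N=1\}$ is compact, they cover $\{N=1,\ |\lambda|\le1/R\}$ for some $R$. Let $\theta$ be the largest of the corresponding $\theta_x$.

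Now let $m\in Z$ with $\sigma(m)\ge R$, and put $c=1/\sigma(m)$. The point $c\cdot m$ has $N=1$ and $\lambda=c\le1/R$, so it lies in one of the chosen $O_x$. Define
$$V=Z\cap c^{-1}\cdot V_x,\qquad O=Z\cap c^{-1}\cdot O_x,\qquad T=Z\cap c^{-1}\cdot T_x .$$
Then $V$ is Stein, $T$ is compact and $m\in O$. By (5.2) and homogeneity, $\sigma\le\theta/c=\theta\,\sigma(m)$ on $T$.

It remains to prove the second inequality in (5.1). Regard $t,b,y$ as functions on $V$ through multiplication by $c$. Given $m'\in O$, consider
$$A=\{z\in V:\ b(z)=b(m'),\ y(z)=y(m'),\ |t(z)|<\varepsilon\}.$$
This set is cut out by $2d$ equations in a space of pure dimension greater than $2d$. So an irreducible component $A'$ through $m'$ has positive dimension. It is not compact, since $V$ is Stein. Properness of $\Psi$ shows that its closure in $V$ is compact and that $\overline{A'}\setminus A'\subset T$. The maximum principle on $A'$ now gives $|u(m')|\le\max_T|u|$ for every $u\in\mathcal O(V)$. $\square$

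We also need a version of Andreotti's theorem [A]. The neighborhoods $V$ in (5.1) cannot be shrunk at will, so we give a proof in §7.

**Lemma 5.2.** *Let $(Z,\sigma)$ be concave, with $Z$ irreducible of dimension $n\geq1$. Then any $n+1$ meromorphic functions on $Z$ are algebraically dependent over $\mathbb C$.*

*Proof of Theorem 2.3.* Put $n=\dim Z$. By Lemmas 5.1 and 5.2, the field of meromorphic functions on $Z$ has transcendence degree at most $n$.

The Zariski closure $Z'$ of $Z$ in $\mathcal M$ is irreducible, and restriction embeds $\mathbb C(Z')$ in that field. Hence $\dim Z'=n$. An irreducible variety is also analytically irreducible, so $Z=Z'$.

Let $F$ be meromorphic on $Z$. It is algebraic over $\mathbb C(Z)$. Over a smooth dense Zariski open set $Z_0\subset Z$, its monic minimal polynomial defines a finite étale cover. This cover is irreducible, hence connected in the analytic topology. On $Z_0$ the function $F$ is locally bounded, hence holomorphic, and it defines a section of the cover. A connected cover with a section has degree one. Thus $F$ is rational. $\square$

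## 6. Bases with Small Boundary

*Proof of Theorem 2.2.* If $f$ is isotrivial, the monodromy acts through a finite group. The affine variety $\mathcal R$ then has a nonconstant invariant regular function $u$. By (2.1), both $u$ and $e^u$ define holomorphic functions on $\mathcal M^{an}$, and they cannot both be rational.

Suppose that $f$ is not isotrivial, and let $F$ be meromorphic on $\mathcal M^{an}$.

We first show that $F$ is rational on almost every fiber. For almost every $s\in S$, the Kodaira–Spencer map at $s$ is nonzero and $\mathcal M_s$ is not contained in the polar set of $F$. Fix such a point. Cut $\overline S$ by $\dim S-1$ general hypersurfaces of large degree through $s$. The result is a smooth connected projective curve $C$ that misses $\overline S\setminus S$ and has a general tangent direction at $s$. The moduli map on $C$ is nonconstant, hence finite. Theorem 2.3 applies to $Z=\mathcal M|_C$, which has dimension $2d+1$. So $F$ is rational on $\mathcal M|_C$, and therefore on $\mathcal M_s$.

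Next we pass to the total space. Let $\partial_1,\dots,\partial_{2d}$ be the partial derivatives with respect to a transcendence basis of $\mathbb C(\mathcal M)$ over $\mathbb C(S)$. They are commuting vertical rational vector fields, and they act on the field of meromorphic functions on $\mathcal M^{an}$. By (2.1) and the irreducibility of $\mathcal R$, a function killed by all of them is the pull-back of a meromorphic function on $S$. Such a function extends to $\overline S$ by Levi's theorem, and so it is rational. The field of constants is therefore $\mathbb C(S)$.

Choose generators of the coordinate ring of an affine open subset of $\mathcal M$. Among their monomials, take a maximal family $e_1,e_2,\dots$ that is linearly independent over $\mathbb C(S)$. For $s$ outside a countable union of proper subvarieties, the restrictions of the $e_i$ span the coordinate ring of a dense open subset of $\mathcal M_s$. Hence, for almost every $s$, there is a $k$ such that
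$$e_1,\dots,e_k,\ Fe_1,\dots,Fe_k\tag{6.1}$$
are linearly dependent on $\mathcal M_s$. A single $k$ works for a set of $s$ of positive measure.

All generalized Wronskians of (6.1) with respect to the $\partial_j$ then vanish on a set of positive measure, and so they vanish identically. In a differential field, this implies linear dependence over the constants [K, Ch. II, §1]. We obtain
$$\sum a_ie_i+F\sum a_i'e_i=0,\qquad a_i,a_i'\in\mathbb C(S)\ \text{not all zero}.$$
Independence of the $e_i$ forces $\sum a_i'e_i\ne0$. Thus $F$ is rational, which proves (1).

For (2), let $\Phi:\mathcal M^{an}\to Y^{an}$ be holomorphic. We may replace $Y$ by the Zariski closure of the image. Rational functions on $Y$ then pull back to meromorphic functions, which are rational by (1). So $\Phi$ agrees with a morphism on a dense Zariski open set. Its graph is the closure of the graph of that morphism, and is therefore algebraic. A holomorphic map with algebraic graph is a morphism [Se, Proposition 8]. $\square$

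## 7. Algebraic Dependence on a Concave Space

*Proof of Lemma 5.2.* Let $F_1,\dots,F_{n+1}$ be meromorphic on $Z$. By resolving their graph, choose a proper modification $\pi:W\to Z$, with $W$ a connected manifold, such that
$$\varphi=[1:F_1:\dots:F_{n+1}]:W\to\mathbb P^{n+1}$$
is holomorphic. For a homogeneous polynomial $P$ of degree $k\ge1$, put
$$|P|(w)=\frac{|P(\tilde\varphi(w))|}{\|\tilde\varphi(w)\|^k},$$
where $\tilde\varphi$ is any local holomorphic lift of $\varphi$ to $\mathbb C^{n+2}\setminus\{0\}$.

Enlarge $R$ so that $\{\sigma<R\}$ is nonempty, and choose $R<R'<R/\theta$. The sets
$$K=\{\sigma\circ\pi\le R\},\qquad K'=\{\sigma\circ\pi\le R'\}$$
are compact, and $K$ lies in the interior of $K'$. Below, the constants $C_j\ge1$ do not depend on $P$ or $k$. We claim that
$$\max_{K'}|P|\le C_0^{\,k}\max_K|P|.\tag{7.1}$$

By compactness it suffices to prove such a bound near each $w\in K'$. Put $m=\pi(w)$. The bound is clear if $\sigma(m)<R$. Otherwise take $V,O,T$ as in (5.1), so that $\pi^{-1}(T)\subset K$.

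Since $V$ is Stein, Cartan's theorems, applied to the sheaf of common denominators, give $\alpha_0\in\mathcal O(V)$ with nowhere dense zero set such that each $\alpha_j=\alpha_0F_j$ is holomorphic. Write $\alpha=(\alpha_0,\dots,\alpha_{n+1})$. The identity
$$|P(\alpha\circ\pi)|=\|\alpha\circ\pi\|^k\,|P|$$
holds on a dense subset of $\pi^{-1}(V)$, hence on all of it. Applying (5.1) to $u=P(\alpha)$ gives
$$\|\alpha\circ\pi\|^k\,|P|\le C_1^{\,k}\max_K|P|\qquad\text{on }\pi^{-1}(O).\tag{7.2}$$

The factor on the left may vanish at $w$. To remove it, choose coordinates $(w_1,w')$ centered at $w$ such that $\alpha_0\circ\pi$ does not vanish identically on the $w_1$-axis. Choose a closed polydisc $\Delta=\{|w_1|\le\eta,\ |w'|\le\eta'\}$ in $\pi^{-1}(O)$ such that a lift $\tilde\varphi$ exists near $\Delta$ and $\alpha_0\circ\pi$ has no zero on $\Delta\cap\{|w_1|=\eta\}$.

On this last set, (7.2) bounds $|P(\tilde\varphi)|$ by $C_2^{\,k}\max_K|P|$. The maximum principle in $w_1$ extends the bound to $\Delta$. As $\|\tilde\varphi\|$ is bounded below on $\Delta$, this proves (7.1).

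We finish with Siegel's counting argument [Si]. Choose finitely many closed coordinate unit balls in $K'$, each with a lift $\tilde\varphi_j$, such that the concentric balls of radius $1/2$ cover $K$. Suppose that each $P(\tilde\varphi_j)$ vanishes to order at least $\nu$ at the center of its ball. The Schwarz lemma and (7.1) give
$$\max_K|P|\le2^{-\nu}C_3^{\,k}\max_{K'}|P|\le2^{-\nu}C_4^{\,k}\max_K|P| .$$
For $\nu=\lfloor k\log_2C_4\rfloor+1$ this forces $|P|=0$ on $K$. Since $K$ has interior points, $P(1,F_1,\dots,F_{n+1})=0$.

The vanishing conditions impose $O(k^n)$ linear equations on $P$, whereas $P$ has at least $k^{n+1}/(n+1)!$ coefficients. For large $k$ there is a nonzero solution. $\square$

## 8. Bäcklund Transformations and Affine Bases

Let $f':X'\to S$ be another smooth projective family of curves, let $G'$ be a connected reductive group, and put $\mathcal M'=M_{DR}(X'/S,G')$. Let $\mathcal R'$ be the $G'$-character variety of $X'_o$. By a *Bäcklund transformation* $\mathcal M\to\mathcal M'$ we mean a morphism over $S$ that sends isomonodromic deformations to isomonodromic deformations. Such a transformation induces a map on monodromy data. Theorem 2.2 gives the converse, which is the nonlinear form of the uniqueness statement recalled in §1.

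**Corollary 8.1.** *Assume that $S$ has small boundary and that $f$ is not isotrivial.*

1. *The Riemann–Hilbert correspondence gives a bijection between Bäcklund transformations $\mathcal M\to\mathcal M'$ and $\pi_1(S,o)$-equivariant holomorphic maps $\mathcal R\to\mathcal R'$.*
2. *Every biholomorphism from $\mathcal M^{an}$ to an algebraic variety is an algebraic isomorphism. Thus the complex space (2.1) has exactly one algebraic structure.*
3. *The holomorphic sections of any algebraic vector bundle on $\mathcal M$ are algebraic and form a finite-dimensional space.*

*Proof.* By (2.1), equivariant holomorphic maps correspond to holomorphic maps $\mathcal M^{an}\to\mathcal M'^{\,an}$ over $S$ that preserve the flat structures. These are morphisms by Theorem 2.2. This proves (1).

A biholomorphism as in (2) is a morphism by Theorem 2.2. A morphism that is an analytic isomorphism is an isomorphism [Se, Proposition 9].

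For (3), a holomorphic section is a holomorphic map to the total space of the bundle, so it is algebraic. The sections thus form a Fréchet space of at most countable dimension. By Baire's theorem the dimension is finite. $\square$

An affine base of positive dimension carries transcendental functions of its own. One might still hope that meromorphic functions on $\mathcal M^{an}$ are rational along the fibers. This is not so.

**Proposition 8.2.** *If $S$ is affine, then some meromorphic function on $\mathcal M^{an}$ restricts to a nonrational function on a fiber.*

*Proof.* Let $\overline{\mathcal M}$ be the closure of $\mathcal M$ in $\mathcal Q$. Take $e$ in (H4) divisible by all the $d_i$. The function $\lambda^e$ defines an effective Cartier divisor with support $\overline{\mathcal M}\setminus\mathcal M$. On this support, its line bundle is generated locally over $S$ by the $(e/d_i)$-th powers of the components of the $h_i$. The divisor is therefore nef on the fibers over $S$.

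Choose a smooth variety $W$, projective over $S$, with a birational morphism to $\overline{\mathcal M}$. Let $D$ be the pull-back of the divisor, and let $A$ be relatively ample. On the generic fiber $W_\eta$ the divisor $D$ is nef and effective. It is nonzero because $\mathcal R$ is not compact. By Kodaira vanishing,
$$h^0(W_\eta,K_{W/S}+kA+jD)\qquad(k\ge1,\ j\ge0)$$
is a polynomial in $k$ and $j$. Its coefficient of $k^{2d-1}j$ is a positive multiple of $A^{2d-1}\cdot D>0$. Fix $k$ such that the polynomial is nonconstant in $j$, and put $L=K_{W/S}+kA$.

Then $L$ has infinitely many sections on $W_\eta\setminus D$ that are independent over $\mathbb C(S)$. Since $S$ is affine, we may clear denominators and obtain sections $\tau_1,\tau_2,\dots$ on $W\setminus D$. They remain independent on a very general fiber $W_s\setminus D$, which is birational to $\mathcal M_s$.

Consider the quotient of $H^0((W\setminus D)^{an},L)$ by the closed subspace of sections vanishing on this fiber. It is an infinite-dimensional Fréchet space, so its dimension is uncountable. The algebraic sections on the fiber have countable dimension. Hence some holomorphic section $\tau$ has a nonalgebraic restriction. The function $\tau/\tau_1$ descends along the proper modification $W\setminus D\to\mathcal M$ and has the required property. $\square$

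Several questions remain. Proposition 8.2 does not concern flat maps; does Corollary 8.1(1) hold for every non-isotrivial family? Does Theorem 2.2 extend to connections with poles? Finally, to what extent can the dimension bound in Theorem 2.3 be lowered for subsets invariant under the monodromy?
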